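\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathfrak{G}^{\mathrm{Sp}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\MBPD}{\mathrm{MBPD}}
\newcommand{\DBPD}{\mathrm{DBPD}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vB}{\mathsf{B}}
\newcommand{\vO}{\mathsf{O}}
\newcommand{\vW}{\mathsf{W}}

\title{Symplectic Bumpless Pipedreams, Hecke Pipedreams and Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use symplectic bumpless pipedreams to give a weight-preserving bijective proof of the $K$-theoretic transition equations for symplectic Grothendieck polynomials. We also give a bijection, made of local moves, between marked symplectic bumpless pipedreams and symplectic Hecke pipedreams. These results solve two problems of Hamaker and Weigandt.
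\end{abstract}

\maketitle

\section{Introduction}

For even $N$, let $\F_N$ be the set of perfect matchings of $[N]=\{1,\dots,N\}$, regarded as fixed-point-free involutions. Their two-cycles are called \emph{arcs}. Let $\Theta=\Theta_N=(1,2)(3,4)\cdots$. The length $\ell(\tau)$ is the number of crossing pairs of arcs plus twice the number of nested pairs. We call $i$ an \emph{ascent} of $\tau$ if $\tau(i)<\tau(i+1)$, and a \emph{descent} if $\tau(i)>\tau(i+1)$ and $\tau(i)\ne i+1$. Conjugation by $s_i$ raises $\ell$ by one at an ascent and lowers it by one at a descent.

Write $x\oplus y=x+y+\beta xy$ and let $\partial_i$ be the divided difference operator. The \emph{symplectic Grothendieck polynomials} $\G_\tau$ are determined by
\begin{align*}
\G_{N\cdots21}&=\prod_{j<i\le N-j}(x_i\oplus x_j),\\
\G_{s_i\tau s_i}&=\partial_i\big((1+\beta x_{i+1})\G_\tau\big)\qquad\text{if $i$ is a descent of $\tau$.}
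\end{align*}
They represent the $K$-classes of the closures of symplectic group orbits in the flag variety \cite{WY}. At $\beta=0$ they become the symplectic Schubert polynomials.

Marberg and Pawlowski found a pipedream formula for $\G_\tau$ \cite{MP2}. They also proved transition equations \cite{MP1}, which parallel those of Lenart \cite{Le} and extend those of \cite{HMP} from the case $\beta=0$. Hamaker and Weigandt \cite{HW} gave a bumpless pipedream formula, in analogy with \cite{LLS,W}; for the orthogonal case see \cite{MMY}. Their proof realizes combinatorially a special family of transition equations, the tree equations. They asked for a bijective proof of the general equations using symplectic bumpless pipedreams, a question they left open even for $\beta=0$ \cite[Problem 7.1]{HW}. They also asked for a natural bijection between the two kinds of pipedreams \cite[Problem 7.2]{HW}. We solve both problems for all matchings and all $\beta$.

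The closest earlier results concern ordinary permutations. Huang \cite{H} proved Monk's rule for double Schubert polynomials with reduced bumpless pipedreams. We borrow her decorations of blank tiles and her minimal droops. Trading a crossing on one side of a wire for a crossing on its other side goes back to Little \cite{Li}, whose algorithm was adapted to reduced words of matchings in \cite{HMP}. Bijections between pipedreams and bumpless pipedreams are due to Gao and Huang \cite{GH} in the reduced case, and to Huang, Shimozono and Yu \cite{HSY}, by moves on two adjacent rows, in the marked case. The idea of changing the type of an outermost line and commuting it past the others is due to Knutson and Udell \cite{KU}. Yang--Baxter equations mixing the two kinds of tiles appear in \cite{X,KZ}.

Two new ingredients are needed. One is a description, by local rules along one arc, of the nonreduced diagrams on each side of a transition equation. The other is the treatment of the diagonal, where our droops and our moving line are reflected.

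\subsection{Symplectic Hecke pipedreams}
Set $\varnothing\circ s_i=\varnothing$, and for $\tau\in\F_N$ set
\[
\tau\circ s_i=\begin{cases}s_i\tau s_i&\text{if $i$ is an ascent,}\\ \tau&\text{if $i$ is a descent,}\\ \varnothing&\text{if $\tau(i)=i+1$.}\end{cases}
\]
These operators are idempotent and satisfy the commutation and braid relations; see \cite{M} and \cite[\S2]{HW}. One checks directly that
\begin{equation}\label{E:sp}
\Theta\circ s_{2a}\circ s_{2a-1}=\Theta\circ s_{2a}\circ s_{2a+1}.
\end{equation}
The \emph{product} of a word $a_1\cdots a_p$ is $\Theta\circ s_{a_1}\circ\dots\circ s_{a_p}$.

We use matrix coordinates. Cells are always read by columns from right to left, each column from top to bottom. Give the cell $(i,j)$ the letter $i+j-1$. A \emph{symplectic Hecke pipedream} for $\tau$ is a subset of $\{(i,j):1\le j<i\le N-j\}$ whose word has product $\tau$. Let $\PD(\tau)$ be the set of these. By \cite[Theorem 4.5]{MP2},
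\[
\beta^{\ell(\tau)}\G_\tau=\sum_{P\in\PD(\tau)}\ \prod_{(i,j)\in P}\beta(x_i\oplus x_j).
\]

\subsection{Symplectic bumpless pipedreams}
Tile the square cells $(i,j)$, $1\le j<i\le N$, with the tiles
\[
\text{blank }\square,\quad \text{H }{-},\quad \text{V }{|},\quad \text{plus }{+},\quad \text{R }\ulcorner,\quad \text{J }\lrcorner.
\]
An R joins the south and east edges, and a J joins the west and north edges. The diagonal half-cells $(m,m)$ form the \emph{wall}. Each is empty, or holds a \emph{cap} joining its west and south edges. A \emph{diagram} is such a tiling in which neighboring tiles agree, all $N$ south boundary edges are occupied, and no west boundary edge is occupied.

Replacing every plus by a J and an R leaves $N$ noncrossing \emph{lanes}, which run north and east to the wall. Number them by their starting columns, so that lanes $2a-1$ and $2a$ share a cap. A plus between lanes $i$ and $i+1$ has letter $i$. Let $\delta(D)$ be the product of the word of the diagram $D$. If $\delta(D)=\tau\ne\varnothing$, then $D$ is a \emph{symplectic bumpless pipedream} for $\tau$. The main theorem of \cite{HW} is
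\begin{equation}\label{E:HW}
\beta^{\ell(\tau)}\G_\tau=\sum_{\delta(D)=\tau}\ \prod_{\text{blank }(i,j)}\beta(x_i\oplus x_j)\prod_{\text{J }(i,j)}\big(1+\beta(x_i\oplus x_j)\big).
\end{equation}

Let $\MBPD(\tau)$ be the set of these diagrams with some J tiles \emph{marked}. Blank tiles and marked J tiles are \emph{heavy}. A \emph{decoration} of the cell $(i,j)$ is a subset of $\{i,j\}$, whose elements we call \emph{tokens}. Let $\DBPD(\tau)$ be the set of diagrams for $\tau$ with a nonempty decoration on each blank and an arbitrary decoration on each J. A token $m$ has weight $\beta x_m$, and weights multiply. The right side of \eqref{E:HW} is then the total weight of $\DBPD(\tau)$.

\subsection{Transition equations}
Let $v\in\F_N$ have the arc $\alpha=\{j<k\}$. An index $l>k$ is a \emph{right cover} if
\begin{itemize}
\item $v(l)>j$, and $v(l)$ does not lie between $k$ and $l$;
\item there is no $e$ with $k<e<l$ and $j<v(e)<v(l)$.
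\end{itemize}
Equivalently, $(k\,l)v(k\,l)$ covers $v$ in Bruhat order \cite[Lemma 2.1]{HW}. For a set $T$ of right covers, let $v_T$ be obtained by conjugating $v$ by the transpositions $(k\,l)$, $l\in T$, in decreasing order of $l$. Let $\T^+(v,\alpha)$ be the set of all $v_T$. Define left covers and $\T^-(v,\alpha)$ as the mirror images of these notions under $p\mapsto N+1-p$.

Appending an arc changes no polynomial, so we may assume that
\begin{equation}\label{E:room}
k<N-1\quad\text{and}\quad v(N-1)=N.
\end{equation}
Further arcs then create no new covers. The transition equation of \cite{MP1} is
\begin{equation}\label{E:transition}
(1+\beta x_j)(1+\beta x_k)\sum_{w\in\T^-(v,\alpha)}\beta^{\ell(w)}\G_w=\sum_{w\in\T^+(v,\alpha)}\beta^{\ell(w)}\G_w .
\end{equation}

Our first theorem proves \eqref{E:transition} one monomial at a time. In it, a subset of $\alpha$ is regarded as a set of tokens.

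\begin{thm}\label{T:transition}
Assume \eqref{E:room}. Sliding tokens along one arc and then drooping that arc defines a weight-preserving bijection
\[
2^{\alpha}\times\bigsqcup_{w\in\T^-(v,\alpha)}\DBPD(w)\longrightarrow\bigsqcup_{w\in\T^+(v,\alpha)}\DBPD(w).
\]
\end{thm}

\begin{thm}\label{T:main}
For every $\tau\in\F_N$, the moves of Section~\ref{S:moves} define a bijection $\Phi:\MBPD(\tau)\to\PD(\tau)$ such that $|\Phi(D)|$ is the number of heavy tiles of $D$. It takes the unmarked reduced bumpless pipedreams onto the reduced pipedreams.
\end{thm}

Here an object is \emph{reduced} if its word has length $\ell(\tau)$. No bijection as in Theorem~\ref{T:main} can preserve the rows, or the columns, of the heavy tiles; see Section~\ref{S:example}.

\section{Terminology on tiles}

\subsection{Two observations}

\begin{lem}\label{L:count}
A diagram has equally many blanks and pluses.
\end{lem}
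\begin{proof}
The lane starting in column $c$ visits $N-c$ square cells, wherever it meets the wall. So the total number of visits equals the number of square cells.
\end{proof}

\begin{lem}\label{L:bottom}
If $N\ge4$ and $\delta(D)$ has the arc $(N-1,N)$, then the tiles in rows $N-1$ and $N$ and columns $1,\dots,N-2$ are all V.
\end{lem}
\begin{proof}
If $z\circ s_i$ has this arc, then $i$ is a descent of $z\circ s_i$. Hence $i\le N-3$, and $z$ has the arc too. So $D$ does not use the letter $N-2$. The cell $(N,N)$ holds a cap, and a plus at $(N,N-1)$ would have letter $N-2$. Thus that cell is an R, and $(N-1,N-1)$ is empty. A tile with occupied south edge and empty east edge is a V. Apply this from right to left in both rows.
\end{proof}

\subsection{Networks}
A \emph{network} consists of lines, ordered from left to right, and a sequence of vertices, each of which exchanges two adjacent lines. Consecutive vertices with no common line may be reordered. Each vertex has one of the following four types.
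\[
\begin{array}{c|cccc}
\text{in}&\vB&\vO&\vW&\vW^*\\ \hline
00&t[00]&\text{none}&[00]&[00]\\
10&(1+t)[10]+[01]&[10]+[01]&[10]+t[01]&[10]\\
01&[10]+[01]&[10]+[01]&(1+t)[01]&t[10]+(1+t)[01]\\
11&U[11]&U[11]&(1+tU)[11]&(1+tU)[11]
\end{array}
\]
A \emph{state} makes each segment empty ($0$) or occupied ($1$), and selects one compatible term of the table at each vertex. Incoming and outgoing segments are both listed from left to right, so $10\to[01]$ means that a pipe stays on its line. A term containing $t$ is \emph{heavy}, and a term containing $U$ is a \emph{plus}.

At each moment, number the occupied segments from left to right and call them lanes. A plus between lanes $i$ and $i+1$ has letter $i$. The word of a state is read from the last vertex to the first, and $\delta$ denotes its product.

A square cell $(i,j)$ is a vertex of type $\vB$ at which a row line $r_i$ meets a column line $c_j$. Its incoming segments are west, south and its outgoing segments are north, east. The seven terms of $\vB$ are the six tiles and the marked J. Let $\Gamma$ be the network of the cells with $j\ge2$, taken in reverse reading order. It changes the order $r_2,\dots,r_N,c_2,\dots,c_N$ into $r_2,c_2,\dots,r_N,c_N$.

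We use four networks. In each of them the lines $r_m$ start empty and the lines $c_m$ start occupied. At the end, $r_m$ and $c_m$ must be both empty or both occupied, for each $m$.
\begin{itemize}
\item $\Net_1$ and $\Net_2$ have an extra line $L$. It starts occupied at the far left, crosses every line of $\Gamma$, and ends empty. It meets rows in type $\vW$ and columns in type $\vO$. These vertices precede $\Gamma$ in $\Net_1$ and follow $\Gamma$ in $\Net_2$.
\item $\Net_3$ and $\Net_4$ have an occupied line at the far left which meets no vertex. They also have a line $L^*$, which starts empty at the far right, crosses every line of $\Gamma$, and ends occupied. It meets columns in type $\vW^*$ and rows in type $\vO$. These vertices follow $\Gamma$ in $\Net_3$ and precede $\Gamma$ in $\Net_4$.
\end{itemize}
A bijection between sets of states or diagrams is \emph{faithful} if it preserves $\delta$ and the number of heavy vertices or tiles.

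\section{Local moves}\label{S:moves}

\subsection{Yang--Baxter moves}

\begin{prop}\label{P:YB}
There are faithful bijections between the states of $\Net_1$ and $\Net_2$, and between the states of $\Net_3$ and $\Net_4$.
\end{prop}
\begin{proof}
Consider three adjacent lines $L,r_i,c_j$. Compare the two sequences of vertices
\[
\vW_{12}\,\vO_{23}\,\vB_{12}\qquad\text{and}\qquad\vB_{23}\,\vO_{12}\,\vW_{23},
\]
where subscripts are positions and the leftmost factor comes first. Multiply out, using $U^2=U$ and $U_1U_2U_1=U_2U_1U_2$. Both sequences give the following table.
\[
\begin{array}{c|l}
000&\text{none}\\
100&t\big([100]+[010]+t[001]\big)\\
010&(1+t)\big([100]+[010]+t[001]\big)\\
001&[100]+[010]+t[001]\\
110&(1+t)U[110]+(1+t)(1+tU)[101]+(1+tU)[011]\\
101&U[110]+(1+t+tU)[101]+(1+tU)[011]\\
011&(1+t)U\big([101]+[011]\big)\\
111&(U_2U_1+tU_1U_2U_1)[111]
\end{array}
\]
After expansion no term is repeated. So each state of the first sequence corresponds to exactly one state of the second with the same boundary, the same number of heavy vertices, and the same $0$-Hecke element. This correspondence is the \emph{Yang--Baxter move}. Applying it at the vertices of $\Gamma$ in order carries $\Net_1$ to $\Net_2$.

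Exchanging inputs with outputs fixes $\vB$ and $\vO$ and turns $\vW$ into $\vW^*$. It therefore gives a move from $\vB_{12}\vO_{23}\vW^*_{12}$ to $\vW^*_{23}\vO_{12}\vB_{23}$. Applying this move at the vertices of $\Gamma$ in reverse order carries $\Net_3$ to $\Net_4$.
\end{proof}

\subsection{The wall move}
The $m$-th \emph{block} of a state of $\Net_2$ or $\Net_3$ is the occupancy of $(r_m,c_m)$ on leaving $\Gamma$. The line $L$ or $L^*$ meets the block in two vertices. The \emph{gaps} of the block are the occupancies of that line immediately to its left and to its right. Since $r_m$ and $c_m$ must agree at the end, the possibilities are as follows.
\[
\begin{array}{cc|cc}
\text{block}&\text{gaps}&L&L^*\\ \hline
00&1,1&t&t\\
11&1,1&(1+tU_1)U_2&(1+tU_2)U_1\\
10&0,1&1+t&1+t\\
01&0,1&1&1+tU\\
10&1,0&1+tU&1\\
01&1,0&1&1
\end{array}
\]
In both networks the leftmost gap is $1$ and the rightmost gap is $0$.

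The two terms $tU$ in the fourth and fifth rows force $\delta=\varnothing$. Indeed, such a plus lies between lanes $2a-1$ and $2a$ for some $a$, and no later vertex involves these lanes. Once these two terms are removed, each row of the table offers the same numbers of heavy vertices for $L$ as for $L^*$, each in one way. The \emph{wall move} replaces $L$ by $L^*$. It keeps the state of $\Gamma$, the gaps, and the number of heavy vertices in each block.

\begin{prop}\label{P:wall}
The wall move is a faithful bijection between the states of $\Net_2$ with $\delta\ne\varnothing$ and the states of $\Net_3$ with $\delta\ne\varnothing$.
\end{prop}
\begin{proof}
The two words end with the same letters from $\Gamma$. It suffices to compare the products of the letters on $L$ and on $L^*$.

Consider a maximal stretch of gaps equal to $1$, containing $d$ blocks $11$. It involves $2d+2$ consecutive lanes, and an even number of lanes lie to their left. Different stretches involve disjoint sets of lanes, so we may treat one stretch and number its lanes from $1$. Let $\epsilon_q$ be $1$ if its $q$-th block $11$ is heavy, and $0$ otherwise. The two words are
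\begin{align*}
L:&\quad (s_{2d}s_{2d-1}^{\epsilon_d})\cdots(s_4s_3^{\epsilon_2})(s_2s_1^{\epsilon_1}),\\
L^*:&\quad (s_2s_3^{\epsilon_1})(s_4s_5^{\epsilon_2})\cdots(s_{2d}s_{2d+1}^{\epsilon_d}).
\end{align*}
By \eqref{E:sp}, the first factor of the first word may be replaced by $s_{2d}s_{2d+1}^{\epsilon_d}$. This commutes with all the remaining letters, so it can be moved to the end. Induction on $d$ finishes the proof.
\end{proof}

\section{Bijection between marked bumpless pipedreams and Hecke pipedreams}

For $\sigma\in\F_{N-2}$ let $\sigma^\uparrow\in\F_N$ have the arc $(1,2)$ and the arcs of $\sigma$ shifted by $2$. Put $\varnothing^\uparrow=\varnothing$. For $C=\{i_1<\dots<i_p\}\subseteq\{2,\dots,N-1\}$, write
\[
\sigma\star C=\sigma^\uparrow\circ s_{i_1}\circ\dots\circ s_{i_p}.
\]

\begin{lem}\label{L:ends}
\begin{enumerate}
\item The states of $\Net_1$ are in faithful bijection with the marked diagrams of size $N$.
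\item The states of $\Net_4$ are in bijection with the pairs $(D',C)$, where $D'$ is a marked diagram of size $N-2$ and $C\subseteq\{2,\dots,N-1\}$. The state has product $\delta(D')\star C$, and it has $|C|$ more heavy vertices than $D'$ has heavy tiles.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The columns reach $L$ occupied, and $L$ ends empty. Working backwards, every $\vO$ vertex is $01\to[10]$, and $L$ is empty once it has crossed the rows. The rows reach $L$ empty. So the pipe on $L$ passes $r_2,\dots,r_{i-1}$ at heavy vertices and leaves on $r_i$, for some $i$. This matches the first column of a diagram, which has blanks in rows $2,\dots,i-1$, an R in row $i$, and V tiles below.

(2) The rows reach $L^*$ empty, and $L^*$ ends occupied. Again every $\vO$ vertex is $01\to[10]$. At its first vertex $L^*$ must take the pipe from $c_N$. At $c_i$, for $2\le i<N$, there is either a vertex that is neither heavy nor a plus, or a heavy plus with letter $i$. Let $C$ record the latter. Now $c_N$ enters $\Gamma$ empty, so $r_N$ ends empty and row $N$ consists of V tiles. The rest of $\Gamma$ is an arbitrary marked diagram of size $N-2$, on lanes $3,\dots,N$.
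\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $N=2$ each side has one element. Let $N\ge4$. Lemma~\ref{L:ends} and Propositions~\ref{P:YB} and~\ref{P:wall} give a bijection
\[
\MBPD(\tau)\longrightarrow\bigsqcup_{\sigma\star C=\tau}\MBPD(\sigma),\qquad D\mapsto(D',C),
\]
where the union is over pairs $(\sigma,C)$. The diagram $D$ has $|C|$ more heavy tiles than $D'$.

Pipedreams decompose in the same way. Their first column is read last, and its cell $(i,1)$ has letter $i$. Moving the other cells one step northwest lowers their letters by $2$ and gives a pipedream of size $N-2$. Hence
\[
\Phi(D)=\{(i,1):i\in C\}\cup\{(i+1,j+1):(i,j)\in\Phi(D')\}
\]
is the required bijection, by induction. By Lemma~\ref{L:count}, $D$ has exactly $\ell(\tau)$ heavy tiles if and only if it is reduced and unmarked.
\end{proof}

\section{Tracings}

We now prepare the proof of Theorem~\ref{T:transition}. Throughout this section $v$ is any matching with an arc $\alpha=\{j<k\}$.

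\subsection{The set $\T^+$ as a fiber}
An arc is \emph{outer} if it has an endpoint less than $j$. The endpoints of outer arcs are outer, and all other positions are \emph{inner}. If $w$ has the same outer arcs as $v$, let $\bar w\in\F_m$ be its restriction to the inner positions, renumbered in order. Let $\rho$ be the new number of $k$, and let $\pi_\rho$ be the word $s_\rho s_{\rho+1}\cdots s_{m-1}$.

\begin{lem}\label{L:fiber}
A matching $w$ lies in $\T^+(v,\alpha)$ if and only if it has the same outer arcs as $v$ and $\bar w\circ\pi_\rho=\bar v\circ\pi_\rho$.
\end{lem}
\begin{proof}
Outer arcs play no part in the definition of right covers, so assume $j=1$. The word $\pi_k$ carries position $k$ to the right end. Keep the name $k$ for the traveling position, and keep the original names for the others. Then step $l$, for $l=k+1,\dots,m$, acts on the current matching $y$ as follows. If $y(k)=l$ it gives $\varnothing$. If $y(k)<y(l)$ it does nothing. Otherwise it conjugates $y$ by $(k\,l)$.

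Every step fixes $v$. Step $l$ can be undone from $y$ exactly when $y(k)<y(l)$, and the preimages are then $y$ and $(k\,l)y(k\,l)$. We undo the steps in decreasing order, starting from $v$. Once step $l$ is undone, say that $e$ \emph{blocks} $y$ if $k<e<l$ and $y(e)<y(k)$.

We claim that a blocked matching cannot be undone to the end. Suppose that $e$ blocks $y$ and that the next step $f$ can be undone. Then $e\ne f$, and $e$ still blocks the preimage $y$. In the other preimage $y'$, the partner of $k$ is $g=y(f)>y(k)$. If $k<g<f$, then $g$ blocks $y'$. Otherwise $e$ does: either $y'(e)=y(e)<g$, or else $e=y(k)$ and $y'(e)=f<g$. Nothing can block after the last step, so the claim follows.

Suppose we have conjugated only at right covers so far, most recently at $l'$. Then $y(k)=v(l')$, and $y$ agrees with $v$ strictly between $k$ and $l'$, so $y$ is not blocked. The same is clear before the first conjugation. Conjugating next at $l$ produces a blocked matching exactly when $k<v(l)<l$, or $v(e)<v(l)$ for some $k<e<l$. This happens exactly when $l$ is not a right cover. Hence the fiber consists of the $v_T$.
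\end{proof}

The proof also shows that the $v_T$ are distinct, and that
\begin{equation}\label{E:ends}
v_T(j)=\max(T\cup\{k\}),\qquad v_T(k)=v(\min T)\ \text{ if $T\ne\emptyset$}.
\end{equation}
Exactly $|T|$ of the steps applied to $\bar v_T$ fail to raise the length, and pairs involving an outer arc contribute equally to $\ell(v_T)$ and $\ell(v)$. So $\ell(v_T)=\ell(v)+|T|$.

\subsection{Removing one letter}
Say that $(v,\alpha)$ \emph{allows a touch at $i$} if $v(i)\ne i+1$ and one of the following holds:
\begin{itemize}
\item $i\in\alpha$;
\item $i,i+1\notin\alpha$ and $i$ is a descent of $v$.
\end{itemize}

\begin{prop}\label{P:letter}
Let $v'=s_ivs_i$ and $\alpha'=s_i(\alpha)$. The set $\{w:w\circ s_i\in\T^+(v,\alpha)\}$ is the disjoint union of
\begin{itemize}
\item $\T^+(v',\alpha')$, included if and only if $i$ is a descent of $v$;
\item $\T^+(v,\alpha)$, included if and only if $(v,\alpha)$ allows a touch at $i$.
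\end{itemize}
\end{prop}
\begin{proof}
Put $s=s_i$, $Z=\T^+(v,\alpha)$ and $Z'=\T^+(v',\alpha')$. Let $Y$ be the set in question, and let $Z_d$ consist of the elements of $Z$ with descent $i$. Then $Y=Z_d\sqcup sZ_ds$.

\textbf{Case 1: $j\notin\{i,i+1\}$, and $i$ or $i+1$ is outer.}
Either both positions are outer, or $i>j$ and only the outer one has its partner below $j$. So $Z_d=Z$ if $i$ is a descent of $v$, and $Z_d=\emptyset$ otherwise. In this case a touch is allowed exactly when $i$ is a descent. Conjugation by $s$ changes neither $\bar w$ nor $\rho$, so $sZs=Z'$ by Lemma~\ref{L:fiber}.

\textbf{Case 2: $i>j$, and $i$ and $i+1$ are inner.}
Let $a\ge2$ be the new number of $i$. By Lemma~\ref{L:fiber}, $Y$ consists of the $w$ with the outer arcs of $v$ and with $\bar w\circ s_a\circ\pi_\rho=\bar v\circ\pi_\rho$. The matching $y=\bar v\circ\pi_\rho$ is $\bar v$ with position $\rho$ moved to the end.
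\begin{itemize}
\item If $a=\rho$, then $s_a\pi_\rho$ acts as $\pi_\rho$, so $Y=Z$. Here $i=k$ is an ascent and a touch is allowed.
\item If $a=\rho-1$, then $s_a\pi_\rho=\pi_{\rho-1}$ and $\bar v'\circ\pi_{\rho-1}=y$, so $Y=Z'$. Here $i=k-1$ is a descent and no touch is allowed.
\item Otherwise $s_a\pi_\rho$ acts as $\pi_\rho s_b$, where $b=a$ if $a<\rho$ and $b=a-1$ if $a>\rho$. The index $b$ is a descent of $y$ exactly when $i$ is a descent of $v$. If it is not, then $Y=\emptyset$. If it is, the preimages of $y$ under $s_b$ are $y$ and $\bar v'\circ\pi_\rho$, so $Y=Z\sqcup Z'$.
\end{itemize}

\textbf{Case 3: $i=j-1$.}
No touch is allowed. Every element of $Z$ sends $i$ to $c=v(i)$. If $c<k$, then $i$ is an ascent of all of them by \eqref{E:ends}, so $Y=\emptyset$.

Suppose $c>k$, so that $i$ is a descent of $v$. Let $A$ be the set of right covers of $v$ less than $c$. By \eqref{E:ends}, $Z_d=\{v_T:T\subseteq A\}$. The right covers of $(v',\alpha')$ form the set $A\cup\{c\}$. For $T\subseteq A$ we have $v'_T=sv_Ts$. We also have $v'_{T\cup\{c\}}=v_T$, because $(k\,c)v'(k\,c)=v$. Thus $Y=Z'$.

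\textbf{Case 4: $i=j$.}
Suppose first that $k=j+1$. Then every right cover has $v(l)>l$, and $v$ is decreasing on the right covers. By \eqref{E:ends}, $j$ is an ascent of $v_T$ whenever $T\ne\emptyset$. Hence $Y=\emptyset$, as required.

Now let $k>j+1$, so that a touch is allowed, and put $c=v(j+1)$. If $c<k$, every element of $Z$ sends $j+1$ to $c$, so $Z_d=Z$. The right covers of $v$ and $v'$ agree and $v'_T=sv_Ts$. Hence $Y=Z\sqcup Z'$.

If $c>k$, then $j$ is an ascent of $v$ and $c$ is the largest right cover. For $c\notin T$, the matching $v_T$ has ascent $j$. Moreover $v_{T\cup\{c\}}=sv_Ts$, because $(k\,c)v(k\,c)=svs$. Hence $Y=Z$.
\end{proof}

\subsection{Tracing a diagram}
Declare each plus of a diagram $D$ to be either a \emph{crossing}, where both pipes go straight, or a \emph{touch}, where one makes a J-turn and the other an R-turn. This resolves $D$ into arcs, each made of two \emph{strands} and a cap. Let $\gamma$ be the arc starting in column $j$, and call the other arcs \emph{ordinary}. Such a resolution is a \emph{$+$tracing} for $(v,\alpha)$ if the following hold.
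\begin{itemize}
\item[(t1)] The arcs join the south boundary edges according to $v$, and there are exactly $\ell(v)$ crossings.
\item[(t2)] At a touch of two ordinary strands, the letter is a descent of the matching of lanes formed by the cells read before it.
\item[(t3)] The two strands of $\gamma$ share no square cell. Wherever $\gamma$ touches an ordinary strand, $\gamma$ makes the J-turn.
\end{itemize}
A \emph{$-$tracing} is defined in the same way, with R-turn in place of J-turn in (t3). Note that (t2) depends only on the ordinary arcs.

\begin{prop}\label{P:tracing}
We have $\delta(D)\in\T^\pm(v,\alpha)$ if and only if $D$ has a $\pm$tracing for $(v,\alpha)$. This tracing is unique.
\end{prop}
\begin{proof}
Apply Proposition~\ref{P:letter} to the letters of $D$ from last to first. Its first alternative makes the plus a crossing, and its second makes it a touch. When no letters remain, we use that $\Theta\in\T^+(v,\alpha)$ if and only if $v=\Theta$.

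A crossing changes the length by at most one, so all crossings occur at descents exactly when (t1) holds. At a touch the strand in the lower-numbered lane makes the J-turn, so the touches are allowed exactly when (t2) and (t3) hold. The statement for $\T^-$ follows by reversing the numbering of the lanes, which preserves $\Theta$, ascents and descents.
\end{proof}

\begin{lem}\label{L:reduced}
Under \textup{(t1)}, no two strands cross twice, and no two arcs cross more than twice.
\end{lem}
\begin{proof}
Two arcs must cross at least once if they cross in $v$, and at least twice if they are nested in $v$. These lower bounds add up to $\ell(v)$, so all of them are attained. If two strands crossed twice, changing both crossings to touches would draw $v$ with fewer than $\ell(v)$ crossings.
\end{proof}

\section{Bijection for the transition equations}

Fix $(v,\alpha)$ satisfying \eqref{E:room}.

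\subsection{Backgrounds and threads}
A \emph{background} $E$ is a drawing of the ordinary arcs of $v$ alone that satisfies (t2), with a decoration on each of its blank and J tiles. Empty decorations are now permitted on blanks. A blank with empty decoration is a \emph{peg}.

A \emph{thread} in $E$ is an arc $\gamma$ from column $j$ to column $k$ such that
\begin{itemize}
\item $\gamma$ uses no edge of $E$, and its two strands share no square cell;
\item $E\cup\gamma$ has exactly $\ell(v)$ crossings;
\item $\gamma$ visits every peg, and turns in every other blank of $E$ that it visits.
\end{itemize}
A thread crosses the H and V tiles of $E$ that it visits, and touches the R and J tiles that it visits. Let $\gamma_1$ be the strand entering the cap from the west, and $\gamma_2$ the other strand. Then $\gamma_1$ lies northwest of $\gamma_2$.

The cap does not count as a turn. R-turns and J-turns alternate along the whole of $\gamma$, starting and ending with an R-turn. A turn is \emph{loose} if it is not at a peg. An \emph{R-thread} is a thread whose loose turns are all R-turns, and a \emph{J-thread} is one whose loose turns are all J-turns.

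\begin{prop}\label{P:slide}
There are weight-preserving bijections
\begin{align*}
\bigsqcup_{w\in\T^+(v,\alpha)}\DBPD(w)&\longleftrightarrow\{(E,\gamma):\gamma\text{ is a J-thread in }E\},\\
2^\alpha\times\bigsqcup_{w\in\T^-(v,\alpha)}\DBPD(w)&\longleftrightarrow\{(E,\gamma):\gamma\text{ is an R-thread in }E\},
\end{align*}
where $(E,\gamma)$ is weighted by the tokens of $E$.
\end{prop}
\begin{proof}
For the first map, take the $+$tracing and erase $\gamma$, leaving all tokens in place. The loose turns are the touches of $\gamma$ and its J tiles that carry tokens. The inverse superimposes $\gamma$ on $E$. These maps are inverse by Proposition~\ref{P:tracing}.

For the second map, take the $-$tracing. Every J-turn of $\gamma$ is now a J tile. Cut $\gamma$ at its turns into segments. Each segment lies in a single row or column $m$, except that the segment through the cap lies in row $m$ and column $m$. One end of each segment is an R-turn. The other end is a J tile, or the south end of column $j$ or $k$. Put the chosen subset of $\alpha$ at these two south ends. On each segment, slide the token $m$, if present, to the R-turn.

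The J-turns of $\gamma$ now carry no tokens, and its R-turns carry arbitrary decorations. Erase $\gamma$. Each of its R-turns leaves a blank or a J tile, on which any decoration is permitted. So $\gamma$ is an R-thread in the resulting background. Every step is reversible.
\end{proof}

\subsection{Drooping}
The pegs cut a thread into \emph{links}. In an R-thread or a J-thread each link has at most one turn, because turns alternate. A link is \emph{bent} if it has a turn, and \emph{straight} otherwise. At every other square cell of its interior, a link crosses an ordinary strand.

Every element of $\T^-(v,\alpha)$ has the arc $(N-1,N)$. By Lemma~\ref{L:bottom}, both strands of an R-thread pass straight through pegs in rows $N$ and $N-1$. In particular, its bent links have pegs at both ends.

In the next two lemmas, all tiles and occupied edges are those of $E$.

\begin{lem}\label{L:rect}
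Suppose a strand of a thread runs north from a peg $(a',b)$, turns at $(a,b)$, and runs east to a peg $(a,b')$. Suppose it crosses ordinary strands in all the other cells on the way. Then:
\begin{enumerate}
\item The interior cells of the rectangle $[a,a']\times[b,b']$ are crossings. Apart from the corners, its bottom row consists of V tiles and its right column of H tiles. The corner $(a',b')$ is blank or R.
\item The other strand meets the rectangle at most in $(a',b')$. If it does, it is $\gamma_2$ and it makes an R-turn there.
\end{enumerate}
\end{lem}
\begin{proof}
Treat the interior cells starting from the northwest. By induction, the west edge of such a cell carries a strand that has crossed $\gamma$ in column $b$. Its north edge carries a strand that goes on to cross $\gamma$ in row $a$. These strands are different by Lemma~\ref{L:reduced}, so the cell is a crossing.

A tile with empty west edge and occupied north edge is a V. Apply this along the bottom row, starting next to the peg $(a',b)$. In the same way, the right column consists of H tiles. The corner $(a',b')$ then has empty west and north edges. This proves (1).

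The other strand cannot enter a crossing. If it entered one of these V or H tiles, it would also pass through $(a',b)$ or $(a,b')$, which is not allowed. For the same reason it uses neither the west nor the north edge of $(a',b')$. Finally, that corner lies southeast of the given strand.
\end{proof}

To \emph{flip} such a piece is to replace it by the path that runs east from $(a',b)$, makes a J-turn at $(a',b')$, and runs north to $(a,b')$. This keeps the number of crossings.

\begin{lem}\label{L:reflect}
Suppose the link of an R-thread through the cap is bent, so that it runs north from a peg $(a',b)$, turns at $(a,b)$, and runs east to the cap at $(a,a)$. Then:
\begin{enumerate}
\item The link ends at the peg $(a',a)$. The strand $\gamma_2$ reaches this peg by a straight link from a peg $(a'',a)$ with $a''>a'$.
\item The tiles $(a',q)$ with $b<q<a'$ and $q\ne a$, and $(a'',q)$ with $a<q<a'$, are V. The half-cell $(a',a')$ is empty. The tiles $(p,a')$ with $a'<p<a''$ are H. The tile $(a'',a')$ is blank or R. None of these cells lies on $\gamma$.
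\end{enumerate}
\end{lem}
\begin{proof}
As in Lemma~\ref{L:rect}, the cells $(p,q)$ with $a<p<a'$ and $b<q<a$ are crossings, and the cells $(a',q)$ with $b<q<a$ are V tiles that avoid $\gamma_2$. Hence the west edge of $(p,a)$ is occupied for $a<p<a'$ and empty for $p=a'$. So the link continues down column $a$ and ends at $(a',a)$. The strand $\gamma_2$ cannot enter this peg from the west, since it would have passed through $(a',b)$. As $a'<N$, it arrives by a link from the south. This link is straight, because bent links of an R-thread arrive from the west. This proves (1).

For $a<p<a''$ with $p\ne a'$, let $\sigma_p$ be the strand crossing $\gamma_2$ at $(p,a)$. If $p<a'$, it has also crossed $\gamma_1$. Treat the columns $q=a+1,\dots,a'-1$ in turn, each from the wall down to row $a''$. By induction, the strands $\sigma_p$ with $p\ge q$ reach column $q$ in their own rows, and the west edges of $(a',q)$ and $(a'',q)$ are empty.

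The strand $\sigma_q$ ends in a cap at $(q,q)$. Follow its partner down column $q$. In rows $a'$ and $a''$ the tile is a V. In any other row $p$ the tile is a crossing. Otherwise the partner of $\sigma_q$ would be $\sigma_p$, and their arc would cross $\gamma$ three times, contrary to Lemma~\ref{L:reduced}.

It follows that $(a',a')$ is empty. Going down column $a'$, we then find H tiles, followed by a tile with empty west and north edges. Finally, $\gamma$ has no cell east of column $a$.
\end{proof}

The \emph{droop} of an R-thread is obtained by the following steps.
\begin{itemize}
\item[(d1)] Flip every bent link of $\gamma_1$ that does not contain the cap. If a new corner is a peg, then $\gamma_2$ has an R-turn there by Lemma~\ref{L:rect}. The two links of $\gamma_2$ at that peg are straight. Give the peg to $\gamma_1$, and merge these two links into one bent link.
\item[(d2)] Flip every bent link of $\gamma_2$, including the merged ones.
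\item[(d3)] If the link through the cap is bent, replace the two links in Lemma~\ref{L:reflect}(1) by the following path. It runs east from $(a',b)$ through the peg $(a',a)$ to a cap at $(a',a')$, then south to a J-turn at $(a'',a')$, then west to $(a'',a)$.
\end{itemize}
Lemmas~\ref{L:rect} and~\ref{L:reflect} are always applied to the original thread. No link is used twice. Indeed, no link joins two R-turns of $\gamma_2$, and the straight link in (d3) is vertical and ends at a peg where $\gamma_2$ does not turn.

\begin{prop}\label{P:droop}
The droop of an R-thread in $E$ is a J-thread in $E$.
\end{prop}
\begin{proof}
By the two lemmas, the new arc uses no edge of $E$. It still visits every peg. Flips keep the number of crossings. So does (d3), since the old and new paths both have
\[
(a-b-1)+2(a'-a-1)+(a''-a'-1)
\]
crossings. Apart from pegs and new corners, the new arc visits only H and V tiles. Thus all its loose turns are J-turns.

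It remains to see that the new strands share no square cell. The new $\gamma_1$ meets the old $\gamma_2$ only at R-turns flipped in (d2) and at the peg $(a',a)$ of (d3). The new $\gamma_2$ has left all these cells. The newly visited cells of $\gamma_2$ lie strictly southeast of the old $\gamma_2$. The new $\gamma_1$ enters that region only in (d3), along row $a'$, and in that case the square cells of the new $\gamma_2$ all lie below row $a'$.
\end{proof}

\subsection{Droops and undroops are inverses}
The reflection $(p,q)\mapsto(N+1-q,N+1-p)$ preserves the wall. It exchanges R with J, H with V, and $\gamma_1$ with $\gamma_2$. Define the \emph{undroop} of a J-thread by the mirror images of (d1)--(d3).

The proofs above use the south boundary only to guarantee that the links involved end at pegs. For a J-thread this is automatic, since each J-turn, and each horizontal piece, lies on a strand that has already made an R-turn, and every R-turn is at a peg. A J-turn of $\gamma_2$ is also followed by an R-turn, on $\gamma_2$ or on $\gamma_1$ beyond the cap, and a J-turn of $\gamma_1$ is followed by an R-turn of $\gamma_1$. Hence the undroop is defined, and it is an R-thread.

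\begin{prop}\label{P:inverse}
For each background $E$, drooping and undrooping are inverse bijections between the R-threads and the J-threads in $E$.
\end{prop}
\begin{proof}
The bent links of a drooped thread are among the paths created by (d1)--(d3). We check that undrooping restores each replaced piece.

A flipped link whose old and new corners are not pegs is flipped back on the same rectangle. Suppose a peg was given to $\gamma_1$ in (d1). Then the flipped merged link of $\gamma_2$ has this peg as its opposite corner. The mirror image of (d1) flips that link back, returns the peg to $\gamma_2$, and merges the two links of $\gamma_1$ at the peg. The mirror image of (d2) then flips those back. Finally, the path created in (d3) consists of a straight link and a bent link through the cap, with pegs $(a',b)$, $(a',a)$ and $(a'',a)$. The mirror image of (d3) uses the same three pegs and restores the original path.

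The other composition is the identity by the mirror argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transition}]
Combine Propositions~\ref{P:slide} and~\ref{P:inverse}. Drooping leaves the background unchanged, and so it preserves the weight.
\end{proof}

\begin{rem}
Theorem~\ref{T:transition} also gives a bijection for $\beta=0$. By Lemma~\ref{L:count}, an element of $\DBPD(w)$ has at least $\ell(w)$ tokens. Those with exactly $\ell(w)$ tokens are reduced, and they generate the symplectic Schubert polynomial $\mathfrak S^{\mathrm{Sp}}_w$. Restrict the theorem to objects with $\ell(v)+1$ tokens. Each side then consists of a copy of the set $X$ of such objects in $\DBPD(v)$, together with the terms on the corresponding side of
\[
(x_j+x_k)\mathfrak S^{\mathrm{Sp}}_v+\sum_{i\text{ left cover}}\mathfrak S^{\mathrm{Sp}}_{(i\,j)v(i\,j)}=\sum_{l\text{ right cover}}\mathfrak S^{\mathrm{Sp}}_{(k\,l)v(k\,l)}.
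\]
Start with a term on the left, and apply the bijection repeatedly until the result is not in $X$. This terminates because $X$ is finite and the map is injective. It gives a weight-preserving bijection between the two sides.
\end{rem}

\section{An example}\label{S:example}

In these pictures $\urcorner$ is a cap and a dot is an empty half-cell.
\[
D_0=\begin{matrix}\cdot\\ \ulcorner&\urcorner\\ |&|&\cdot\\ |&|&\ulcorner&\urcorner\\ |&|&|&|&\cdot\\ |&|&|&|&\ulcorner&\urcorner\end{matrix}
\qquad\qquad
D_1=\begin{matrix}\cdot\\ \ulcorner&\urcorner\\ |&|&\cdot\\ |&|&\square&\cdot\\ |&|&\ulcorner&-&\urcorner\\ |&|&|&\ulcorner&+&\urcorner\end{matrix}
\]
\[
D_2=\begin{matrix}\cdot\\ \square&\cdot\\ \ulcorner&-&\urcorner\\ |&\ulcorner&+&\urcorner\\ |&|&|&|&\cdot\\ |&|&|&|&\ulcorner&\urcorner\end{matrix}
\qquad\qquad
D_3=\begin{matrix}\cdot\\ \square&\cdot\\ \ulcorner&-&\urcorner\\ |&\ulcorner&\lrcorner&\cdot\\ |&|&\ulcorner&-&\urcorner\\ |&|&|&\ulcorner&+&\urcorner\end{matrix}
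\]
Take $v=\Theta_6$ and $\alpha=\{3,4\}$. Then $\T^-=\{v,\sigma\}$ and $\T^+=\{v,\tau\}$, where $\sigma=(1,3)(2,4)(5,6)$ and $\tau=(1,2)(3,5)(4,6)$. The only diagram for $v$ is $D_0$, and the only one for $\sigma$ is $D_2$. The diagrams for $\tau$ are $D_1$ and $D_3$.

The chosen subset of $\alpha$ slides to the R-turn at $(4,3)$. In $D_0$ this turn is loose only if the subset is nonempty, and then (d3) produces $D_1$. In $D_2$ the turn is a touch, so it is always loose, and (d3) produces $D_3$. In both cases the tokens stay at $(4,3)$.

We next compute $\Phi(D_1)$. After the Yang--Baxter moves for $L$, the network $\Gamma$ has an R at $(5,4)$ and V tiles elsewhere. Its blocks are $01,01,00,11,01$, and only the block $00$ is heavy. The wall move and the moves for $L^*$ give $C=\{4\}$ and the diagram of $\Theta_4$. So
\[
\Phi(D_1)=\{(4,1)\},\qquad\Phi(D_3)=\{(3,2)\},
\]
and $D_3$ with its J marked is sent to $\{(4,1),(3,2)\}$. The blanks of $D_1$ and $D_3$ are $(4,3)$ and $(2,1)$. Thus no bijection from $\MBPD(\tau)$ to $\PD(\tau)$ preserves rows, and none preserves columns.

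\end{document}
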